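\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Rs}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of loops with return point memory]{The state transition graphs of systems with return point memory: classification and total order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider disordered systems under athermal quasi-static driving by a scalar field. Mungan and Terzi showed that a hysteresis loop with loop return point memory ($\ell$RPM) has a planar state transition graph whose sub loops form an ordered tree. We determine exactly which graphs occur. The states of such a loop can be placed on a line, in a unique way, so that neither the up nor the down transitions cross among themselves. This identifies the loops on $n+1$ states with the intervals of the Tamari lattice, and their number is $2(4n+1)!/((n+1)!\,(3n+2)!)$. Each of them is realized by a ferromagnetic random field Ising chain. We then prove that a system has return point memory in the sense of Sethna et al.\ if and only if its reachable states carry a \emph{total} order with the no-passing property. A finite system of this kind moves among its reachable states like one particle in a one-dimensional landscape, at the same switching fields. Finally, assuming $\ell$RPM only, we show that a periodic forcing of any waveform that is trapped by a loop of $N$ states produces a harmonic response after at most $\lfloor N/2\rfloor$ periods. This bound is sharp.
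\end{abstract}

\maketitle

\section{Introduction}

A disordered solid that is driven slowly and at low temperature jumps from one metastable state to the next, and the state it occupies carries a record of the driving \cite{Keim}. The best known form of this record is \emph{return point memory} (RPM): when the field comes back to an earlier turning point, the system comes back to the microstate it had there \cite{Barker,Sethna}.

Sethna et al.\ \cite{Sethna} derived RPM from Middleton's no-passing (NP) property \cite{Middleton}, which says that the dynamics preserves a partial order on the states. In a ferromagnet this order compares configurations spin by spin. RPM also occurs when that order is not preserved \cite{DDN}. Xing \cite{Xing} stated a general converse, according to which the reachable states of a system with RPM always carry some \emph{partial} order with the NP property.

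Mungan and Terzi \cite{MT} described athermal quasi-static (AQS) dynamics by an automaton and isolated the part of RPM that is visible in its state transition graph, the $\ell$RPM property. They proved that a loop with this property splits recursively into sub loops along an ordered tree, and that its graph is planar. Under an additional condition on the fields, marginal stability, they showed that transients inside a loop last at most one period. They also asked for the statistical properties of large loops. The graphs of the Preisach model were later described in terms of permutations \cite{TM,FMT}, and those of interacting hysterons have been explored systematically \cite{vH,TvH}. To our knowledge, the class of all $\ell$RPM graphs has been neither characterized nor counted, and it has not been determined which of its members a ferromagnet can produce.

The purpose of this paper is to settle these points. Section~\ref{sec:setup} recalls the framework. In Section~\ref{sec:structure} we turn the planarity theorem of \cite{MT} into a classification:
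\begin{itemize}
\item[(1)] A graph of reachable states has the $\ell$RPM property if and only if its states can be placed on a line so that the up transitions form non-crossing arcs to the right and the down transitions form non-crossing arcs to the left. The placement is unique, Thm.~\ref{thm:normal}.
\item[(2)] The loops on $n+1$ states are in bijection with the Tamari intervals of size $n$, Thm.~\ref{thm:tamari}.
\end{itemize}
In Section~\ref{sec:order} we show that this line also governs the dynamics:
\begin{itemize}
\item[(3)] On the reachable states, RPM is equivalent to NP for a \emph{total} order, and also to $\ell$RPM together with marginal stability, Thm.~\ref{thm:total}. The total order contains every other NP order. Its existence extends to rate-independent systems with infinitely many states, Thm.~\ref{thm:general}.
\item[(4)] Every $\ell$RPM loop is the reachability graph of a ferromagnetic random field Ising chain, Cor.~\ref{cor:ising}.
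\end{itemize}
Section~\ref{sec:periodic} drops marginal stability:
\begin{itemize}
\item[(5)] Inside a trapping loop of $N$ states no periodic forcing gives a subharmonic response, and the longest possible transient is $\lfloor N/2\rfloor$ periods, Thm.~\ref{thm:transient}.
\end{itemize}
We close with a discussion in Section~\ref{sec:discussion}. All proofs are in Appendix~\ref{app}.

The combinatorial objects that appear are known. Tamari intervals were counted by Chapoton \cite{Chapoton} and put in bijection with planar triangulations by Bernardi and Bonichon \cite{BB}. After a change of variables, the conditions in Def.~\ref{def:normal} are those of Combe's Tamari interval diagrams \cite{Combe}, which encode the interval-posets of Ch\^atel and Pons \cite{CP}. Closely related arc diagrams appear in \cite{FFN}. Our contribution is that return point memory forces exactly this structure, and the consequences for the dynamics.

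\section{AQS automata, loops and return point memory}
\label{sec:setup}

We begin with a small example that will accompany the definitions. As in \cite{MT}, the end of an example is marked by $\maltese$.

\begin{example}[Two hysterons]\label{ex:two}
A hysteron switches from $0$ to $1$ when the field reaches an upper threshold, and back when it reaches a lower one. Take two independent hysterons with thresholds $\pm1$ and $\pm2$. The states $00,10,01,11$ are stable on the intervals $(-\infty,1)$, $(-1,2)$, $(-2,1)$, $(-1,\infty)$. Raising the field triggers the transitions $00\to10\to11$ and $01\to11$. Lowering it triggers $11\to01\to00$ and $10\to00$. $\maltese$
\end{example}

\begin{definition}[AQS automaton \cite{MT}]
An AQS automaton (AQS-A) consists of a finite set $\mathcal S$, maps $U,D:\mathcal S\to\mathcal S$, and trapping fields $F^-(x)<F^+(x)$. There are absorbing states $\alpha=D\alpha$ and $\omega=U\omega$ with $F^-(\alpha)=-\infty$ and $F^+(\omega)=\infty$. All other trapping fields are finite, and
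\begin{equation}\label{eq:compat}
\begin{aligned}
F^-(Ux)&<F^+(x)<F^+(Ux) &&(x\ne\omega),\\
F^-(Dx)&<F^-(x)<F^+(Dx) &&(x\ne\alpha).
\end{aligned}
\end{equation}
\end{definition}

We write $U^*x=(x,Ux,U^2x,\dots,\omega)$ and $D^*x=(x,Dx,\dots,\alpha)$ for the orbits of $x$. By \eqref{eq:compat}, $F^+$ strictly increases along a $U$-orbit and $F^-$ strictly decreases along a $D$-orbit, so orbits contain no cycles. Exchanging $U$ with $D$ and reversing the sign of all fields gives another AQS-A. We call this the \emph{mirror symmetry}.

A state $x$ is \emph{stable} at $F$ if $F^-(x)<F<F^+(x)$. Define $\T_Fx$ to be
\begin{itemize}
\item $x$ itself, if $x$ is stable at $F$;
\item the first state of $U^*x$ with $F^+>F$, if $F\ge F^+(x)$;
\item the first state of $D^*x$ with $F^-<F$, if $F\le F^-(x)$.
\end{itemize}
By \eqref{eq:compat}, $\T_Fx$ is stable at $F$. A \emph{forcing} $(F_t)$ is a continuous function with finitely many monotone pieces in any bounded time interval. It acts on an initial state $x_0$ that is stable at $F_0$, and $x_t=\T_{F_t}x_s$ whenever the forcing is monotone on $[s,t]$.

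\begin{definition}[Loops and $\ell$RPM \cite{MT}]
A pair $(\mu,\nu)$ is a \emph{loop} if $\nu\in U^*\mu$ and $\mu\in D^*\nu$. The part of $U^*\mu$ up to $\nu$ is its $U$-\emph{boundary}, and the part of $D^*\nu$ up to $\mu$ is its $D$-\emph{boundary}. The automaton has the $\ell$RPM property, and is called an $\ell$AQS-A, if for every loop $(\mu,\nu)$
\begin{itemize}
\item[(a)] $(\mu,x)$ is a loop for each $x$ on the $U$-boundary, and
\item[(b)] $(x,\nu)$ is a loop for each $x$ on the $D$-boundary.
\end{itemize}
\end{definition}

The set of states of a loop, $\Rs_{\mu,\nu}$, is the smallest set that contains $\mu$ and $\nu$, contains $Ux$ for each of its members $x\neq\nu$, and contains $Dx$ for each of its members $x\ne\mu$. Together with these transitions it forms the \emph{loop graph}. Loop graphs are considered up to bijections that respect both kinds of transition. The states in $\Rs_{\alpha,\omega}$ are called \emph{reachable}, and the loop graph of $(\alpha,\omega)$ is the \emph{reachability graph}. An automaton is \emph{reachable} if all its states are.

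The first part of the next lemma is \cite[Prop.~3.3]{MT}. We include a short proof.

\begin{lemma}[Orbits inside a loop]\label{lem:orbits}
Let $(\mu,\nu)$ be a loop of an $\ell$AQS-A. Then $\nu\in U^*x$ and $\mu\in D^*x$ for all $x\in\Rs_{\mu,\nu}$. Moreover, $\Rs_{\mu',\nu'}\subseteq\Rs_{\mu,\nu}$ for every loop $(\mu',\nu')$ with both endpoints in $\Rs_{\mu,\nu}$.
\end{lemma}

Any loop can therefore be viewed as a reachable AQS-A, by declaring its endpoints absorbing and setting $F^-(\mu)=-\infty$, $F^+(\nu)=\infty$.

The $\ell$RPM property makes no reference to the fields. The following three properties do.

\begin{definition}[Field RPM, marginal stability and no-passing]\label{def:three}
\hfill
\begin{itemize}
\item[(a)] An AQS-A has \emph{field RPM}, which is RPM in the sense of \cite{Sethna}, if
\begin{equation}\label{eq:rpm}
\T_{F_m}\cdots\T_{F_1}x=\T_{F_m}x
\end{equation}
whenever $x$ is stable at $F_0$ and $F_1,\dots,F_{m-1}$ lie in the closed interval with ends $F_0$ and $F_m$.
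\item[(b)] Amplitudes $\hat F^-<\hat F^+$ \emph{traverse} the loop $(\mu,\nu)$ if $\T_{\hat F^+}\mu=\nu$ and $\T_{\hat F^-}\nu=\mu$. An $\ell$AQS-A is \emph{marginally stable} \cite{MT} if, for all loops, all traversing amplitudes and all $F\in[\hat F^-,\hat F^+]$,
\begin{equation}\label{eq:marginal}
\T_{\hat F^-}\T_F\,\mu=\mu,\qquad \T_{\hat F^+}\T_F\,\nu=\nu .
\end{equation}
\item[(c)] A partial order $\preceq$ on $\mathcal S$ with $Dx\preceq x\preceq Ux$ is an \emph{NP order} if the following holds. Whenever $x_0\preceq y_0$ are driven by forcings $F_t\le G_t$, respectively, we have $x_t\preceq y_t$ for all $t$.
\end{itemize}
\end{definition}

\section{$\ell$AQS-A loop structure: normal form and classification}
\label{sec:structure}

In this section states are labelled by integers, and $[i,j]$ denotes an interval of integers.

\begin{definition}[Normal form]\label{def:normal}
Let $U,D$ be maps on $[0,n]$ with $U(n)=n$, $D(0)=0$, $U(i)>i$ for $i<n$, and $D(i)<i$ for $i>0$. They form a \emph{normal pair of size $n$} if
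\begin{itemize}
\item[(N1)] $i<j<U(i)$ implies $U(j)\le U(i)$;
\item[(N2)] $D(i)<j<i$ implies $D(j)\ge D(i)$;
\item[(N3)] there are no $i,j$ with $j\ge i+2$, $U(i)\ge j$ and $D(j)\le i$.
\end{itemize}
A \emph{normal labelling} of a loop is a labelling of $\Rs_{\mu,\nu}$ by $[0,n]$, with $\mu=0$ and $\nu=n$, that turns the loop graph into a normal pair.
\end{definition}

Draw the $U$-transitions as arcs above a horizontal line and the $D$-transitions as arcs below it. Then (N1) and (N2) say that no two arcs cross. Condition (N3) forbids a block of states that is jumped over in both directions.

\begin{lemma}[Loops of a normal pair]\label{lem:pair}
Let $U,D$ be as in Def.~\ref{def:normal} and satisfy {\rm(N1)} and {\rm(N2)}. Let $i\le k\le l$.
\begin{itemize}
\item[(a)] If $l\in U^*i$ then $l\in U^*k$. If $i\in D^*l$ then $i\in D^*k$. In particular $\ell$RPM holds.
\item[(b)] If {\rm(N3)} holds and $c<n$, then $(D(c+1),c)$, $(c+1,U(c))$ and $(D(c+1),U(c))$ are loops. Any trapping fields obeying \eqref{eq:compat} satisfy
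\begin{equation}\label{eq:gap}
F^-(c+1)<F^+(c).
\end{equation}
\item[(c)] If {\rm(N3)} holds, then $\Rs_{\mu,\nu}=[\mu,\nu]$ for every loop. If {\rm(N3)} fails, some state is not reachable.
\end{itemize}
\end{lemma}

We can now state the structure theorem.

\begin{theorem}[Normal form of a loop]\label{thm:normal}
\hfill
\begin{itemize}
\item[(a)] Every loop of an $\ell$AQS-A has exactly one normal labelling.
\item[(b)] Every normal pair is the reachability graph of an $\ell$AQS-A.
\end{itemize}
Consequently, a reachable AQS-A has the $\ell$RPM property if and only if its states can be placed on a line so that the $U$-arcs point right and do not cross, and the $D$-arcs point left and do not cross.
\end{theorem}

Part (a) contains the planarity theorem \cite[Thm.~3.14]{MT}. It also explains the ordered tree of \cite[Thm.~3.12]{MT}. By Lemma~\ref{lem:pair}(c), the two or three parts of the standard partition of a loop are consecutive intervals of labels. The normal labelling thus lists the leaves of that tree from left to right.

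To count normal pairs we recall the Tamari lattice. A Dyck path of size $n$ has $n$ up steps and $n$ down steps, starts at height $0$ and never goes below it. Number the up steps from $1$ to $n$. The \emph{excursion} of step $i$ is the shortest part of the path that starts with this step and returns to its starting height. Let $E_P(i)$ be the last up step in the excursion of step $i$ of the path $P$. The Tamari order is given by
\[
P\le Q\iff E_P(i)\le E_Q(i)\ \text{ for all } i,
\]
see \cite[Prop.~5]{BFP}, and a pair $P\le Q$ is a \emph{Tamari interval}. The \emph{parent} of step $j$ is the up step with the shortest excursion that strictly contains the excursion of $j$. It is $0$ if there is no such step.

\begin{theorem}[Classification of loops]\label{thm:tamari}
The rule
\begin{equation}\label{eq:bij}
U(i)=E_P(i+1)\quad(i<n),\qquad D(j)=\text{parent of $j$ in }Q\quad(j>0)
\end{equation}
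is a bijection from the Tamari intervals of size $n$ onto the loop graphs of $\ell$AQS-A with $n+1$ states. The number of these graphs is therefore
\begin{equation}\label{eq:count}
I_n=\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}=1,\,1,\,3,\,13,\,68,\,399,\dots\qquad(n=0,1,2,\dots).
\end{equation}
\end{theorem}

By Stirling's formula, $I_n\sim\frac89\sqrt{2/(3\pi)}\;n^{-5/2}(256/27)^n$. Through the bijection of \cite{BB}, loops on $n+1$ states also correspond to rooted simple planar triangulations with $n+3$ vertices.

\begin{example}[Two hysterons -- normal form]
In Example~\ref{ex:two} the normal labels of $00,10,01,11$ are $0,1,2,3$. We have $U(0)=1$, $U(1)=U(2)=3$, $D(1)=D(2)=0$ and $D(3)=2$. Both Dyck paths are $\uparrow\downarrow\uparrow\uparrow\downarrow\downarrow$. $\maltese$
\end{example}

Known results on Tamari intervals now become statements about hysteresis. The following gives a first answer, for the uniform measure, to the question of \cite{MT} on the statistics of large loops.

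\begin{corollary}[Large random loops]\label{cor:random}
Choose a loop graph with $n+1$ states uniformly at random, and let $n\to\infty$.
\begin{itemize}
\item[(a)] For each $k\ge2$, the probability that the $U$-boundary has $k$ states tends to $\frac{k-1}{2}\binom{2k}{k}\left(\frac3{16}\right)^k$.
\item[(b)] Let $H_n$ be the number of $D$-transitions that lead from a uniformly chosen state to $\mu$. Then $H_n/n^{3/4}$ converges in law to $(XY)^{1/4}$. Here $X$ and $Y$ are independent, $X$ has the Beta$(\frac13,\frac16)$ law, and $Y$ has the Gamma law with shape $\frac23$ and scale $\frac12$.
\end{itemize}
The same holds with the roles of $U$ and $D$ exchanged.
\end{corollary}

The probabilities in (a) sum to one. The boundary of a typical large loop thus has only a few states, although a typical state is of order $n^{3/4}$ transitions away from the endpoints.

\section{Marginal stability and the no-passing order}
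\label{sec:order}

We now bring in the trapping fields. Think of a particle that is pulled by a force $F$ through a row of wells $0,\dots,n$. It leaves well $i$ to the right when $F\ge F^+(i)$ and to the left when $F\le F^-(i)$, and it slides until it meets a well that can hold it. Its transitions obey the \emph{record rule}
\begin{equation}\label{eq:record}
\begin{aligned}
U(i)&=\min\{j>i: F^+(j)>F^+(i)\} &&(i<n),\\
D(i)&=\max\{j<i: F^-(j)<F^-(i)\} &&(i>0).
\end{aligned}
\end{equation}
The next theorem says that there is no other way to have RPM on the reachable states.

\begin{theorem}[RPM and total order]\label{thm:total}
For a reachable AQS-A with $n+1$ states, the following are equivalent:
\begin{itemize}
\item[(a)] It has field RPM.
\item[(b)] It has the $\ell$RPM property and is marginally stable.
\item[(c)] Its states can be labelled by $[0,n]$ so that the record rule holds.
\item[(d)] It has a total NP order.
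\item[(e)] It has an NP order.
\end{itemize}
In this case the labelling in {\rm(c)} and the order in {\rm(d)} are those of the normal form. Every NP order $\preceq$ is contained in this one, that is, $x\preceq y$ implies $x\le y$. Moreover,
\begin{equation}\label{eq:mono}
x\le y,\quad F\le G\quad\Longrightarrow\quad \T_Fx\le\T_Gy .
\end{equation}
\end{theorem}

The implication (e)$\Rightarrow$(a) is the theorem of \cite{Sethna}, and (a)$\Rightarrow$(e) is the converse stated in \cite{Xing}. The new assertions are (c), (d) and the fact that (b) suffices. The record rule can be seen as a global form of the marginality criterion \cite[Prop.~5.7]{MT}. The proof of (b)$\Rightarrow$(c) uses only forcings that stay inside the loop, so it applies to each loop of a marginally stable $\ell$AQS-A.

\begin{example}[Two hysterons -- reachability is needed]\label{ex:needed}
In Example~\ref{ex:two}, the fields $F^+=(1,2,1,\infty)$ and $F^-=(-\infty,-1,-2,-1)$ obey \eqref{eq:record}. The states $10$ and $01$, which cannot be compared componentwise, are ordered as $10<01$.

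Now exchange the two lower thresholds. The componentwise order is still an NP order, but $01$ is no longer reachable, and there is no total NP order on all four states. Indeed, start $01$ and $10$ at field $0$. Raising the field to $1$ sends $01$ to $11$ and fixes $10$, which rules out $01<10$. Lowering it to $-1$ sends $01$ to $00$ and fixes $10$, which rules out $10<01$. $\maltese$
\end{example}

The particle can be built from spins. In the zero-temperature random field Ising model (RFIM), spins $s_k=\pm1$ feel local fields $\lambda_k=\sum_lJ_{kl}s_l+h_k+F$ with $J_{kl}=J_{lk}\ge0$. In a $U$-transition, down spins with $\lambda_k\ge0$ flip one after another until none is left. In a $D$-transition, up spins with $\lambda_k\le0$ do so.\footnote{An isolated spin flip is reversible, which gives equality in some of the inequalities \eqref{eq:compat}. A common coercive field $\varepsilon>0$ shifts all $F^\pm$ by $\pm\varepsilon$ and makes them strict, without changing the reachability graph. No such correction is needed for the chain of Prop.~\ref{prop:chain}.}

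\begin{proposition}[Reduction to an Ising chain]\label{prop:chain}
Suppose that a reachable AQS-A with $n+1\ge2$ states satisfies the conditions of Thm.~\ref{thm:total}. Then it is isomorphic, with all its trapping fields, to the reachable part of an open RFIM chain of $2n$ spins with a uniform nearest-neighbour coupling $J>0$.
\end{proposition}

\begin{corollary}[Graphs of ferromagnets]\label{cor:ising}
Among graphs with at least two states, the following three families coincide:
\begin{itemize}
\item[(i)] the loop graphs of $\ell$AQS-A;
\item[(ii)] the reachability graphs of finite ferromagnetic RFIM with arbitrary couplings;
\item[(iii)] the reachability graphs of open RFIM chains with uniform coupling.
\end{itemize}
In particular, ferromagnets produce exactly $I_n$ reachability graphs with $n+1$ states.
\end{corollary}

The total order does not depend on the finiteness of the state space. Let the field take values in an interval $I$ with least element $F_{\min}\ge-\infty$. A \emph{saturating system} is a set $X$ with maps $\varphi:X\to I$ and $\T_F:X\to X$, $F\in I$. Here $\varphi(x)$ is the current field, which is regarded as part of the state, and $\T_F$ is the effect of a monotone sweep to $F$. We require:
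\begin{itemize}
\item $\varphi(\T_Fx)=F$ and $\T_{\varphi(x)}x=x$;
\item there is a state $\alpha$ with $\T_{F_{\min}}x=\alpha$ for all $x$;
\item every state is obtained from $\alpha$ by finitely many sweeps.
\end{itemize}
Field RPM means that \eqref{eq:rpm} holds with $F_0=\varphi(x)$.

\begin{theorem}[Total order for rate-independent systems]\label{thm:general}
A saturating system has field RPM if and only if $X$ has a total order satisfying \eqref{eq:mono}.
\end{theorem}

\section{$\ell$AQS-A response to arbitrary periodic forcing}
\label{sec:periodic}

Consider a $T$-periodic forcing with minimum $\hat F^-$ and maximum $\hat F^+$. It may have any finite number of turning points per period, and we choose the origin of time so that $F_0=\hat F^-$. A loop $(\mu,\nu)$ \emph{traps} the forcing if $F^-(\mu)<\hat F^-$ and $\hat F^+<F^+(\nu)$. A trajectory that starts in $\Rs_{\mu,\nu}$ then stays there.

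Under marginal stability the transient is at most one period long. This is \cite[Thm.~5.8]{MT} for forcings with one rise and one fall per period. For a general waveform it follows from Thm.~\ref{thm:total}. Indeed, by \eqref{eq:rpm} one period acts as $\T_{\hat F^-}\T_{\hat F^+}$, and $\T_{\hat F^+}\T_{\hat F^-}\T_{\hat F^+}x_0=\T_{\hat F^+}x_0$. Without marginal stability, longer transients were anticipated in \cite{MT}. The normal form gives their exact maximal length.

\begin{theorem}[Transients without marginal stability]\label{thm:transient}
Let $(\mu,\nu)$ be a loop of an $\ell$AQS-A with $N=|\Rs_{\mu,\nu}|$ states. For every $T$-periodic forcing trapped by the loop and every $x_0\in\Rs_{\mu,\nu}$ stable at $F_0$,
\[
x_{t+T}=x_t\qquad\text{for all } t\ge\lfloor N/2\rfloor\,T .
\]
For no $N\ge2$ can $\lfloor N/2\rfloor$ be replaced by a smaller integer.
\end{theorem}

Subharmonic cycles, which are known in frustrated magnets \cite{DN} and in $\ell$AQS-A \cite{MT}, can therefore never be confined to one loop, whatever the waveform. The bound is attained by the following loop.

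\begin{example}[A spiral]\label{ex:spiral}
Let $n=N-1$ and $m=\lfloor N/2\rfloor$, and put
\[
U(i)=\begin{cases}n-i,& i<m,\\ i+1,& m\le i<n,\end{cases}\qquad
D(j)=\begin{cases}j-1,& 0<j\le m,\\ n-j+1,& j>m.\end{cases}
\]
The long arcs of each kind are nested, so (N1) and (N2) hold. A violation of (N3) would need $i<m<j$ with $j\le n-i$ and $n-j+1\le i$, which is impossible. The fields $F^+(i)=i+1$ for $i<n$ and $F^-(j)=j-n-1$ for $j>0$ satisfy \eqref{eq:compat}.

Drive the system back and forth between $\hat F^-=m-n-\frac12$ and $\hat F^+=m+\frac12$. A rise stops at the first state $\ge m$, and a fall stops at the first state $\le m$. Starting from $x_0=0$, the turning points are $0,n,1,n-1,2,\dots$. Hence $x_{kT}=k$ for $k\le m$, and the transient lasts exactly $m$ periods. $\maltese$
\end{example}

\section{Summary and Discussion}
\label{sec:discussion}

We have shown that the states of a loop with the $\ell$RPM property have a canonical linear order, in which the transitions form two non-crossing families of arcs. This classifies the loops by Tamari intervals. The same order decides the questions about the fields: field RPM holds exactly when the transitions follow the record rule along it.

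It follows that the NP property leaves no trace in the topology of a loop. Every $\ell$RPM loop occurs in a ferromagnet, so a test for NP within a loop has to use the values of the trapping fields. Nor can the transitions and trapping fields of the reachable states reveal the dimension of a ferromagnet, since a chain reproduces them all. This complements the result of Rachinskii \cite{Rach} that gradient systems with two degrees of freedom can realize arbitrary hysteresis.

Two limitations should be kept in mind. The reduction to a chain uses two spins for each reachable state beyond the first, and it does not preserve observables such as the magnetization. It concerns the reachable states, or one loop at a time, and Example~\ref{ex:needed} shows that this cannot be avoided.

Some questions remain open. A given disordered model induces its own probability measure on Tamari intervals, and there is no reason for it to resemble the uniform measure of Cor.~\ref{cor:random}. We have also not determined the height of the standard partition tree of a random loop, or the least number of spins needed to realize a given loop.

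\begin{thebibliography}{99}
\bibitem{Keim} N.~C. Keim, J.~D. Paulsen, Z.~Zeravcic, S.~Sastry and S.~R. Nagel, Memory formation in matter, Rev. Mod. Phys. 91 (2019) 035002.
\bibitem{Barker} J.~A. Barker, D.~E. Schreiber, B.~G. Huth and D.~H. Everett, Magnetic hysteresis and minor loops: models and experiments, Proc. R. Soc. Lond. A 386 (1983) 251.
\bibitem{Sethna} J.~P. Sethna, K.~Dahmen, S.~Kartha, J.~A. Krumhansl, B.~W. Roberts and J.~D. Shore, Hysteresis and hierarchies: dynamics of disorder-driven first-order phase transformations, Phys. Rev. Lett. 70 (1993) 3347.
\bibitem{Middleton} A.~A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, Phys. Rev. Lett. 68 (1992) 670.
\bibitem{DDN} J.~M. Deutsch, A.~Dhar and O.~Narayan, Return to return point memory, Phys. Rev. Lett. 92 (2004) 227203.
\bibitem{Xing} X.~Xing, A semigroup theory of rate independent hysteresis, arXiv:0707.3302.
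\bibitem{MT} M.~Mungan and M.~M. Terzi, The structure of state transition graphs in systems with return point memory: I. General theory, Ann. Henri Poincar\'e 20 (2019) 2819; arXiv:1802.03096.
\bibitem{TM} M.~M. Terzi and M.~Mungan, State transition graph of the Preisach model and the role of return point memory, Phys. Rev. E 102 (2020) 012122.
\bibitem{FMT} P.~L. Ferrari, M.~Mungan and M.~M. Terzi, The Preisach graph and longest increasing subsequences, Ann. Inst. Henri Poincar\'e D 9 (2022) 643.
\bibitem{vH} M.~van Hecke, Profusion of transition pathways for interacting hysterons, Phys. Rev. E 104 (2021) 054608.
\bibitem{TvH} M.~Teunisse and M.~van Hecke, Transition graphs of interacting hysterons: structure, design, organization and statistics, R. Soc. Open Sci. 12 (2025) 250753.
\bibitem{Chapoton} F.~Chapoton, Sur le nombre d'intervalles dans les treillis de Tamari, S\'em. Lothar. Combin. 55 (2006) B55f.
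\bibitem{BB} O.~Bernardi and N.~Bonichon, Intervals in Catalan lattices and realizers of triangulations, J. Combin. Theory Ser. A 116 (2009) 55.
\bibitem{Combe} C.~Combe, Geometric realizations of Tamari interval lattices via cubic coordinates, arXiv:1904.00658.
\bibitem{CP} G.~Ch\^atel and V.~Pons, Counting smaller elements in the Tamari and $m$-Tamari lattices, J. Combin. Theory Ser. A 134 (2015) 58.
\bibitem{FFN} W.~Fang, \'E.~Fusy and P.~Nadeau, Tamari intervals and blossoming trees, arXiv:2312.13159.
\bibitem{BFP} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F. Pr\'eville-Ratelle, The number of intervals in the $m$-Tamari lattices, Electron. J. Combin. 18(2) (2011) P31.
\bibitem{DN} J.~M. Deutsch and O.~Narayan, Subharmonics and aperiodicity in hysteresis loops, Phys. Rev. Lett. 91 (2003) 200601.
\bibitem{Rach} D.~Rachinskii, Realization of arbitrary hysteresis by a low-dimensional gradient flow, arXiv:1506.03842.
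\bibitem{Chapuy} G.~Chapuy, On the scaling of random Tamari intervals and Schnyder woods of random triangulations (with an asymptotic D-finite trick), arXiv:2403.18719.
\end{thebibliography}

\appendix
\section{Proofs}
\label{app}

On labelled states the mirror symmetry also replaces $i$ by $n-i$. It exchanges (N1) with (N2) and preserves (N3). Of two statements that are mirror images we prove only one.

\begin{proof}[Proof of Lemma~\ref{lem:orbits}]
Start from $(\mu,\nu)$ and generate a family of loops by two moves. A loop $(\mu',\nu')$ may be replaced by $(\mu',x)$ with $x$ on its $U$-boundary, or by $(x,\nu')$ with $x$ on its $D$-boundary. By $\ell$RPM the results are loops. Let $\mathcal E$ be the set of endpoints of the members of the family. It contains all their boundary states.

By induction on the number of moves, every member $(\mu',\nu')$ satisfies:
\begin{itemize}
\item[(i)] $\nu\in U^*\nu'$ and $\mu\in D^*\mu'$;
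\item[(ii)] $U\nu'\in\mathcal E$ unless $\nu'=\nu$, and $D\mu'\in\mathcal E$ unless $\mu'=\mu$.
\end{itemize}
Indeed, if a move changes the upper endpoint from $\nu'$ to $x\neq\nu'$, then $\nu'\in U^*x$ and $Ux$ is a boundary state of the old loop. If $\mu'\neq\nu'$, the states $U\mu'$ and $D\nu'$ are boundary states and lie in $\mathcal E$ as well. So $\mathcal E$ has the closure property that defines $\Rs_{\mu,\nu}$, and $\Rs_{\mu,\nu}\subseteq\mathcal E$. The first claim now follows from (i).

For the second, let $x\in\Rs_{\mu',\nu'}\setminus\{\nu'\}$. By the first claim $\nu'\in U^*x$ and $\nu\in U^*\nu'$, so $x\neq\nu$. Likewise $x\in\Rs_{\mu',\nu'}\setminus\{\mu'\}$ implies $x\ne\mu$. Every transition used to generate $\Rs_{\mu',\nu'}$ is thus allowed in generating $\Rs_{\mu,\nu}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
(a) Let $l\in U^*i$ and $i\le k<l$. Some state $q$ of $U^*i$ satisfies $q\le k<U(q)\le l$. Then $k<U(k)\le U(q)\le l$ by (N1). Iterating, the orbit of $k$ hits $l$. All boundary states of a loop $(\mu,\nu)$ lie in $[\mu,\nu]$, so $\ell$RPM follows.

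(b) Put $g=D(c+1)$ and $\nu=U(c)$. For $c+2\le j\le\nu$, condition (N3) gives $D(j)\ge c+1$, so $c+1\in D^*\nu$. For $g\le i\le c-1$, it gives $U(i)\le c$, so $c\in U^*g$. Hence $(g,\nu)$ is a loop with $c$ on its $U$-boundary and $c+1$ on its $D$-boundary. By $\ell$RPM, $(g,c)$ and $(c+1,\nu)$ are loops. Finally $F^-(c+1)\le F^-(\nu)<F^+(c)$ by \eqref{eq:compat}.

(c) Assume (N3). Part (a) gives $\Rs_{\mu,\nu}\subseteq[\mu,\nu]$. For the reverse inclusion we use induction on $\nu-\mu$, the case $\mu=\nu$ being trivial. Let $c$ be the state before $\nu$ on the $U$-boundary. By (b), $c+1$ is on the $D$-boundary. By induction the loops $(\mu,c)$ and $(c+1,\nu)$ generate $[\mu,c]$ and $[c+1,\nu]$, and they use only transitions allowed in $\Rs_{\mu,\nu}$.

Now let $i,j$ violate (N3). If $k\le i<U(k)$, then $U(k)\ge U(i)\ge j$ by (N1). Likewise $D(k)<j\le k$ implies $D(k)\le i$. No transition enters the non-empty set $[i+1,j-1]$ from outside, so its states are not reachable.
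\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
(a) We use induction on the size of $\Rs=\Rs_{\mu,\nu}$. The case $\mu=\nu$ is trivial, so let $\mu\neq\nu$. The splitting in Step 1 is a form of the adjacency lemmas of \cite{MT}.

\emph{Step 1: splitting.} Let $c$ be the state before $\nu$ on the $U$-boundary. Then $(\mu,c)$ is a loop, and we put $A=\Rs_{\mu,c}$. We have $\nu\notin A$, since otherwise $c\in U^*\nu$ by Lemma~\ref{lem:orbits}. The $D$-boundary of $(\mu,\nu)$ therefore starts outside $A$ and ends in $A$. Let $g$ be its first state in $A$, and let $e$ be the state before it, so that $De=g$. By $\ell$RPM, $(e,\nu)$ is a loop, and we put $B=\Rs_{e,\nu}$.

By Lemma~\ref{lem:orbits}, $A\cup B\subseteq\Rs$. Since $Uc=\nu\in B$ and $De=g\in A$, the union has the closure property of $\Rs$, so $A\cup B=\Rs$. Suppose that $x\in A\cap B$. As $x\in B$, its $D$-orbit passes through $e$, and it does so before reaching $\mu$. As $x\in A$, this orbit stays in $A$ until it reaches $\mu$. This contradicts $e\notin A$. Hence $A$ and $B$ partition $\Rs$.

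Moreover, $(g,\nu)$ is a loop by $\ell$RPM. Its $U$-boundary passes through $c$, because $g\in A$. Using $\ell$RPM again,
\begin{equation}\label{eq:glue}
g\in D^*c .
\end{equation}

\emph{Step 2: existence.} By induction $A$ and $B$ have normal labellings. Write down the states of $A$ in order, followed by those of $B$. Then $A=[0,c]$, $B=[c+1,n]$ and $e=c+1$. The only transitions that belong to neither of the two loop graphs are $U(c)=n$ and $D(c+1)=g$.

Condition (N1) is trivial for $i=c$, and for other $i$ it is inherited from $A$ or $B$. Condition (N2) is inherited for $i\ne c+1$. For $i=c+1$ we need $D(j)\ge g$ whenever $g<j\le c$. This follows from \eqref{eq:glue} and Lemma~\ref{lem:pair}(a), applied in $A$.

Suppose that $i,j$ violate (N3). If $i<c$, then $j\le U(i)\le c$ and the violation lies in $A$. If $i>c$, it lies in $B$. If $i=c$, then $j\in B\setminus\{e\}$, so $D(j)\ge c+1>i$. All three cases are impossible.

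\emph{Step 3: uniqueness.} The sets $A$ and $B$ were defined without labels. In any normal labelling of $\Rs$ they are intervals, by Lemma~\ref{lem:pair}(c), and $A$ comes first because it contains $\mu$. The labelling restricts to normal labellings of $A$ and, after a shift, of $B$. These are unique by induction.

(b) By Lemma~\ref{lem:pair}, a normal pair has $\ell$RPM and all its states are reachable. It remains to supply trapping fields. Let $u_i$ be the number of $U$-steps from $i$ to $n$, and $d_i$ the number of $D$-steps from $i$ to $0$. Put $F^+(n)=\infty$, $F^-(0)=-\infty$ and
\begin{equation}\label{eq:fields}
F^+(i)=\frac1{u_i+i/n}\quad(i<n),\qquad F^-(i)=\frac{-1}{d_i+(n-i)/n}\quad(i>0).
\end{equation}
All $F^+$ are positive and all $F^-$ are negative. If $U(i)<n$, then $u_{U(i)}+U(i)/n<u_i$, so $F^+(U(i))>F^+(i)$. Thus \eqref{eq:compat} holds.

We note for later use that these fields obey the record rule. If $i<k<U(i)$, then $U(i)\in U^*k$ by Lemma~\ref{lem:pair}(a). So $u_k\ge u_i$, and $F^+(k)<F^+(i)$.

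The last assertion of the theorem follows from (a) and Lemma~\ref{lem:pair}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tamari}]
By Thm.~\ref{thm:normal}, loop graphs with $n+1$ states correspond one-to-one to normal pairs of size $n$.

We use the standard correspondence between Dyck paths and plane trees. The up steps become the non-root vertices $1,\dots,n$, numbered in depth-first order, and the root is $0$. The subtree of $i$ is $[i,E_P(i)]$. The labelled trees that arise are exactly those in which every subtree is an interval that starts at its root. Such a tree is determined by either of the following data.
\begin{itemize}
\item Its function $E$. This can be any function with $i\le E(i)\le n$ for which the intervals $[i,E(i)]$ are nested or disjoint, that is, $i<j\le E(i)$ implies $E(j)\le E(i)$. For $E(i+1)=U(i)$ this is precisely (N1).
\item Its parent map $D$. This can be any map with $D(j)<j$ that satisfies (N2). Indeed, (N2) makes the subtrees intervals by Lemma~\ref{lem:pair}(a), whose proof for $D$ uses only (N2). Conversely, if subtrees are intervals and $D(i)<j<i$, then $j$ is a proper descendant of $D(i)$, so $D(j)\ge D(i)$.
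\end{itemize}
Hence \eqref{eq:bij} is a bijection between all pairs $(P,Q)$ of Dyck paths and all pairs $(U,D)$ satisfying (N1) and (N2).

For fixed $i<n$, condition (N3) says that $D(j)\ge i+1$ for all $j\in[i+2,U(i)]$. This holds if and only if $[i+1,U(i)]$ is contained in the subtree of $i+1$ in the tree of $Q$, that is, if and only if $E_P(i+1)\le E_Q(i+1)$. So (N3) is equivalent to $P\le Q$. The number of such pairs is \eqref{eq:count} by Chapoton's theorem \cite{Chapoton}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
(a) By \eqref{eq:bij} the $U$-boundary is $0,\ E_P(1),\ E_P(E_P(1)+1),\dots,n$. These numbers are half the abscissas of the points at which $P$ has height $0$. The number of Tamari intervals of size $n\geq1$ whose lower path has $k$ such points, $2\le k\le n+1$, is \cite{BFP}
\[
\binom{2k}{k}\frac{(k-1)\,(4n-2k+1)!}{(3n-k+2)!\,(n-k+1)!}.
\]
Dividing by $I_n$ gives $\frac{k-1}2\binom{2k}k\,(3n)^kn^k(4n)^{-2k}\,(1+o(1))$.

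(b) The number of $D$-steps from $j\ge1$ to $0$ is the height of $Q$ at the end of its $j$th up step. Chapuy \cite[Thm.~1.1 and Lemma~1.4]{Chapuy} proved that, for a uniform Tamari interval and a uniform $j\in[1,n]$, the height of the $j$th up step of $Q$ divided by $n^{3/4}$ converges in law to $(XY)^{1/4}$. The state $0$ has vanishing probability.

The last statement holds because the mirror symmetry preserves the uniform measure.
\end{proof}

The next proof uses a simple observation.

\begin{lemma}[Traversing amplitudes]\label{lem:traverse}
Let $(\mu,\nu)$ be a loop of any AQS-A, with $\mu\ne\nu$. Let $c$ be the state before $\nu$ on the $U$-boundary, and $d$ the state before $\mu$ on the $D$-boundary. Then $\hat F^-=F^-(d)$ and $\hat F^+=F^+(c)$ traverse the loop. Each state of the $D$-boundary equals $\T_F\nu$ for some $F\in[\hat F^-,\hat F^+]$, and each state of the $U$-boundary equals $\T_F\mu$ for some such $F$.
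\end{lemma}

\begin{proof}
By \eqref{eq:compat}, $\hat F^-\le F^-(\nu)<\hat F^+$. The fields are strictly monotone along orbits, so $\T_{\hat F^+}\mu=\nu$ and $\T_{\hat F^-}\nu=\mu$. The state $\nu$ is obtained with $F=\hat F^+$. Any other state of the $D$-boundary has a predecessor $z$ on it, and is obtained with $F=F^-(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
(a)$\Rightarrow$(b). Let $\hat F^\pm$ traverse a loop $(\mu,\nu)$, and let $F\in[\hat F^-,\hat F^+]$. Since $\mu$ is stable at $\hat F^-$, \eqref{eq:rpm} gives
\[
\T_{\hat F^+}\T_F\,\nu=\T_{\hat F^+}\T_F\T_{\hat F^+}\mu=\T_{\hat F^+}\mu=\nu .
\]
Together with its mirror image this is \eqref{eq:marginal}. By Lemma~\ref{lem:traverse} every state of the $D$-boundary has the form $\T_F\nu$, so its $U$-orbit contains $\nu$. This and its mirror image give $\ell$RPM.

(b)$\Rightarrow$(c). Take the normal labelling. In view of \eqref{eq:compat} and the mirror symmetry, it suffices to show that
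\begin{equation}\label{eq:claim}
F^+(k)\le F^+(c)\qquad\text{whenever } c<k<U(c).
\end{equation}
We use downward induction on $c$. There is nothing to prove if $U(c)=c+1$. Otherwise put $\nu=U(c)$ and $g=D(c+1)$. By the proof of Lemma~\ref{lem:pair}(b), $(g,\nu)$ is a loop with $c$ on its $U$-boundary and $c+1$ on its $D$-boundary. Apply \eqref{eq:marginal} with the amplitudes of Lemma~\ref{lem:traverse}, for which $\hat F^+=F^+(c)$, and with $F$ chosen so that $\T_F\nu=c+1$. We obtain $\T_{F^+(c)}(c+1)=\nu$. Hence every state $i$ of $U^*(c+1)$ before $\nu$ has $F^+(i)\le F^+(c)$. Each $k$ with $c<k<\nu$ satisfies $i\le k<U(i)$ for one of these states. Since $i>c$, the induction hypothesis gives $F^+(k)\le F^+(i)\le F^+(c)$.

(c)$\Rightarrow$(d). The record rule implies that
\begin{equation}\label{eq:pass}
x\le k<\T_Fx\ \Rightarrow\ F^+(k)\le F,\qquad \T_Gy<k\le y\ \Rightarrow\ F^-(k)\ge G .
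\end{equation}
For the first statement, note that $i\le k<U(i)$ for some $i\in U^*x$ with $F^+(i)\le F$.

To prove \eqref{eq:mono}, let $x\le y$ and $F\le G$, and put $x'=\T_Fx$, $y'=\T_Gy$. Suppose that $y'<x'$. By \eqref{eq:pass}:
\begin{itemize}
\item if $x\le y'$, then $F^+(y')\le F\le G$, so $y'$ is not stable at $G$;
\item if $x'\le y$, then $F^-(x')\ge G\ge F$, so $x'$ is not stable at $F$;
\item otherwise $y'<x\le y<x'$, and then $G\le F^-(x)<F^+(x)\le F$.
\end{itemize}
Each case is a contradiction, so \eqref{eq:mono} holds. Given two forcings, divide time into intervals on which both are monotone and apply \eqref{eq:mono} on each. This shows that $\le$ is an NP order.

(d)$\Rightarrow$(e) is trivial.

(e)$\Rightarrow$(a). This is the argument of \cite{Sethna}. Let $F_0\le F_m$, and let $(F_t)$ be a forcing that runs monotonically from each of $F_0,\dots,F_{m-1}$ to the next value. It lies between the forcings $\min_{s\ge t}F_s$ and $\max_{s\le t}F_s$. Both rise monotonically from $F_0$ to $F_m$, so both take $x$ to $\T_{F_m}x$. The NP property and antisymmetry give \eqref{eq:rpm}.

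\emph{Maximality.} Let $\preceq$ be an NP order. Suppose that $x\preceq y$ while $y<x$ in the normal labelling. Let $c$ be the last state of $U^*y$ with $c<x$, and put $e=c+1$ and $g=D(e)$. Since $e\le x\le U(c)$, Lemma~\ref{lem:pair}(a),(b) give $e\in D^*x$. Therefore
\[
g\preceq e\preceq x\preceq y\preceq c .
\]
By Lemma~\ref{lem:pair}(b), $c\in U^*g$ and $F^-(e)<F^+(c)$. Choose $G$ slightly below $F^+(c)$, so that $c$ is stable at $G$, $\T_Gg=c$ and $G>F^-(e)$. Choose $F<G$ slightly above $F^-(e)$. By \eqref{eq:compat}, both $g$ and $e$ are stable at $F$.

Drive $g$ and $e$ by a forcing that rises from $F$ to $G$, and drive $c$ by the constant forcing $G$. The NP property gives $c=\T_Gg\preceq\T_Ge\preceq c$, so $\T_Ge=c$. But $\T_Ge\in U^*e$ has a label greater than $c$, a contradiction.

Every NP order is thus contained in the normal order, and a total NP order must equal it. The same then holds for the labelling in (c).
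\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Use the normal labelling. Put
\[
f_{2i+1}=F^+(i)\quad(0\le i<n),\qquad f_{2i}=F^-(i)\quad(0<i\le n),
\]
and choose $2J>\max f-\min f$. Take spins $s_1,\dots,s_{2n}$ with fields $h_k=-f_k+J\delta_{k,1}-J\delta_{k,2n}$. With the convention $s_0=+1$ and $s_{2n+1}=-1$, the local fields are
\[
\lambda_k=J(s_{k-1}+s_{k+1})+F-f_k .
\]
Let $w_m$, $0\le m\le 2n$, be the configuration in which exactly the first $m$ spins are up. In $w_m$ we have $\lambda_k=F-f_k$ for $k=m$ and $k=m+1$. For $k<m$ we have $\lambda_k=2J+F-f_k$, and for $k>m+1$ we have $\lambda_k=-2J+F-f_k$.

By the choice of $J$, the spins other than $m$ and $m+1$ are strictly aligned with their local fields for all $F\in[\min f,\max f]$. Moreover $w_m$ is stable exactly for $f_m<F<f_{m+1}$, where we set $f_0=-\infty$ and $f_{2n+1}=\infty$. So $w_{2i}$ has the same trapping fields as state $i$.

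Start in $w_{2i}$ at $F=F^+(i)$. The domain wall advances from $m$ to $m+1$ as long as $f_{m+1}\le F$. It passes position $2j$ if and only if $F^+(j)\le F$. If it does, it also passes position $2j+1$, because $f_{2j+2}=F^-(j+1)<F^+(j)\le F$ by \eqref{eq:gap}. It therefore stops at $2j$ for the first $j>i$ with $F^+(j)>F^+(i)$. By the record rule this $j$ is $U(i)$. The $D$-transitions follow by the mirror symmetry.

Since $w_0$ and $w_{2n}$ are the saturated states, $i\mapsto w_{2i}$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
Family (iii) is contained in (ii). The ferromagnetic RFIM has the NP property for the componentwise order \cite{Sethna}, and hence $\ell$RPM by Thm.~\ref{thm:total}. So (ii) is contained in (i). Finally, any loop graph can be given the fields \eqref{eq:fields}, which obey the record rule. Prop.~\ref{prop:chain} then shows that (i) is contained in (iii).
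\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that an order satisfying \eqref{eq:mono} exists. Let $\varphi(x)=F_0\le F_1,\dots,F_{m-1}\le F_m$. Since $\T_{F_0}x=x$ and $\T_{F_m}\T_{F_m}=\T_{F_m}$, induction on $r$ gives
\[
x\le\T_{F_r}\cdots\T_{F_1}x\le\T_{F_m}x\qquad(0\le r<m).
\]
Applying $\T_{F_m}$ with $r=m-1$ yields \eqref{eq:rpm}. The case $F_m\le F_0$ is symmetric.

Conversely, assume field RPM. Fix a finite set $\Lambda=\{b_0<\dots<b_k\}\subseteq I$ with $b_0=F_{\min}$ and $k\ge1$. Let $X_\Lambda$ be the set of states obtained from $\alpha$ by sweeps to values in $\Lambda$. We say that $x\in X_\Lambda$ has \emph{level} $j$ if $\varphi(x)=b_j$.

\emph{Step 1: $X_\Lambda$ is finite.} Take a shortest sequence of sweeps that leads to a given state, with levels $j_0=0,j_1,\dots,j_m$. It does not return to level $0$, and its directions alternate, since otherwise it could be shortened. Put $\delta_r=|j_r-j_{r-1}|$. Then $\delta_2<\delta_1$. If $r\ge2$ were the first index with $\delta_{r+1}\ge\delta_r$, then $j_{r-1}$ and $j_r$ would lie between $j_{r-2}$ and $j_{r+1}$. By \eqref{eq:rpm} they could be omitted. So the $\delta_r$ strictly decrease, and $m\le k$.

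\emph{Step 2: $X_\Lambda$ is a reachable AQS-A.} For $x$ of level $j$ put
\[
Ux=\T_{b_{j+1}}x,\quad F^+(x)=j+\tfrac23\quad(j<k),\qquad
Dx=\T_{b_{j-1}}x,\quad F^-(x)=j-\tfrac23\quad(j>0).
\]
The only state of level $0$ is $\alpha$. By \eqref{eq:rpm}, the only state of level $k$ is $\omega=\T_{b_k}\alpha$. With these two states absorbing, \eqref{eq:compat} holds. By \eqref{eq:rpm}, $\T_{b_l}x$ equals $U^{l-j}x$ for $l\ge j$ and $D^{j-l}x$ for $l\le j$. The automaton is therefore reachable, and its response to the integer field $l$ is $\T_{b_l}$.

\emph{Step 3: it satisfies Thm.~\ref{thm:total}{\rm(b)}.} Let $(\mu,\nu)$ be a loop with endpoints of levels $p<q$. The states of its $D$-boundary are $\T_{b_l}\nu$ with $p\le l\le q$. By \eqref{eq:rpm},
\[
\T_{b_q}\T_{b_l}\nu=\T_{b_q}\T_{b_l}\T_{b_q}\mu=\nu .
\]
So the $U$-orbit of each of them reaches $\nu$, passing only through states with $F^+\le q-\frac13$. Any traversing amplitude satisfies $q-\frac13\le\hat F^+<F^+(\nu)$, and hence sends each of these states to $\nu$. With the mirror images, this gives $\ell$RPM and marginal stability.

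\emph{Step 4: compactness.} By Thm.~\ref{thm:total}, each $X_\Lambda$ has a total order that satisfies \eqref{eq:mono} for $F,G\in\Lambda$. The axioms of a total order on $X$ and the implications \eqref{eq:mono} are propositional formulas in the variables ``$x\le y$''. Finitely many of them involve finitely many states and fields. These lie in some $X_\Lambda$ and $\Lambda$, so the formulas can be satisfied simultaneously. By the compactness theorem of propositional logic, all of them can.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
We use the normal labelling of the loop.

\emph{Step 1: the response is harmonic.} The state space is finite, so the trajectory eventually becomes periodic, with a period that is a multiple of $T$. From then on it repeats a closed walk in the loop graph. We include in this walk the states that are passed in the course of a single application of $\T_F$. Let $p$ and $q$ be the least and the greatest label on the walk. If $p=q$ there is nothing to prove, so let $p<q$.

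For each $k\in[p,q-1]$ the walk has a step $i\to U(i)$ with $i\le k<U(i)\le q$. So $U(k)\le q$ by (N1), and therefore $q\in U^*p$. Let $c$ be the state before $q$ on this orbit. By Lemma~\ref{lem:pair}(a), $c\in U^*k$ for all $k\in[p,c]$. The walk can thus leave $[p,c]$ only by the step $c\to q$, and it must take this step. Consequently
\[
F^+(k)\le F^+(c)\le\hat F^+\qquad(p\le k\le c).
\]
Let $t^*$ be a time in the periodic regime with $F_{t^*}=\hat F^+$. The states $x_{t^*}$ and $x_{t^*+T}$ are stable at $\hat F^+$, so both lie in $B=[c+1,q]$.

By Lemma~\ref{lem:pair}(a),(b), $c+1\in D^*k$ for all $k\in B$. The walk can thus leave $B$ only by the step $c+1\to D(c+1)$, and it must take this step in order to return to $p$. Hence the forcing attains the value $F^-(c+1)$, which is less than $\hat F^+$ by \eqref{eq:gap}. Let $t'$ be the first time after $t^*$ at which it does so.

For $t^*\le t<t'$, both $x_t$ and $x_{t+T}$ remain in $B$. The map $\T_{F^-(c+1)}$ sends every state of $B$ to $D(c+1)$. So $x_{t'}=x_{t'+T}$, and it follows that $x_t=x_{t+T}$ for all $t\ge t'$.

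\emph{Step 2: the length of the transient.} Fix $s\in[0,T)$ with $F_s=\hat F^+$, and put $\xi_k=x_{kT}$ and $\eta_k=x_{s+kT}$. By Step 1 there is a least $\tau$ with $\xi_{\tau+1}=\xi_\tau$. Each $\xi_k$ determines $\xi_{k+1}$, and the sequence is eventually constant, so $\xi_0,\dots,\xi_\tau$ are distinct. Each $\eta_k$ also determines $\xi_{k+1}$, so $\eta_0,\dots,\eta_{\tau-1}$ are distinct.

Suppose that $\xi_k=\eta_l$ for some $k,l<\tau$. This state is stable at both $\hat F^-$ and $\hat F^+$, so it never moves. Then $\xi_{k+1}=\xi_k$, contrary to $k<\tau$. The $2\tau$ states $\xi_0,\dots,\xi_{\tau-1},\eta_0,\dots,\eta_{\tau-1}$ are therefore distinct, and $\tau\le\lfloor N/2\rfloor$.

Example~\ref{ex:spiral} shows that equality occurs for every $N\ge2$.
\end{proof}

\end{document}
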